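\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\qq}{\langle\bar q q\rangle}
\newcommand{\cF}{{\cal F}}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{Higher-Order Corrections to the QCD Sum Rule for the\\
Subleading Isgur-Wise Form Factor $\chi_2(v\cdot v')$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the QCD sum rule for the chromo-magnetic form factor
$\chi_2(v\cdot v')$ beyond the three terms known so far. For arbitrary
recoil, we obtain the corrections of order $\beta_0^n\alpha_s^{n+1}$ to
the quark loop and the quark condensate for all $n$, the complete
order-$\alpha_s$ coefficient of the mixed condensate, and the four-quark
contribution. The radiative corrections fix the scale of the coupling
near 0.77 GeV and reduce the sensitivity to it by a factor of three. The
mixed condensate reveals a contact divergence, and its effect exceeds
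the error originally assigned to the sum rule. With
$\alpha_s(1\,{\rm GeV})=0.47$ we find $\chi_2(1)=-(5.5\pm1.1)\%$, up to
corrections of order $\alpha_s^2$ not enhanced by $\beta_0$.
\end{abstract}
\maketitle

\section{Introduction}

In the limit of infinite quark masses, the decays
$B\to D^{(*)}\ell\,\nu$ are governed by one function $\xi(y)$ of the
product $y=v\cdot v'$ of the meson velocities \cite{Isgu}. The $1/m_Q$
corrections bring in the mass parameter $\bar\Lambda$ and further
universal functions \cite{Luke}. Two of these, $\chi_2$ and $\chi_3$,
describe the chromo-magnetic interaction of the heavy quark. While
$\chi_3(1)=0$, no symmetry fixes $\chi_2(1)$. This number enters the
form factor ratio $R_2$, and through it the extraction of $|V_{cb}|$ and
the predictions for semitauonic decays \cite{BLPR}.

Exact representations of $\chi_2$ as a sum over excited states exist
\cite{JLOR}, but its numerical value is taken from the QCD sum rule of
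Neubert, Ligeti, and Nir \cite{NLN}. These authors computed the quark
loop, the quark condensate, and the gluon condensate at order
$\alpha_s$, and obtained
\begin{equation}\label{old}
   \chi_2(1)=-(3.8\pm0.4)\% ,
\end{equation}
where the error reflects the choice of the continuum threshold. Later
analyses have updated the input parameters and enlarged the error
\cite{BLPR,BJvD,BGJvD}. To our knowledge, however, the operator product
expansion itself has not been carried further. By comparison, the
correlator of two heavy-light currents is now known to four loops, and
to all orders in the large-$\beta_0$ limit \cite{BB,Groz}.

There are two reasons to go beyond Ref.~\cite{NLN}. Since $\chi_2$
begins at order $\alpha_s$, (\ref{old}) is a lowest-order result, and
the scale of the coupling in it is undetermined. Moreover, the expansion
stops short of the mixed quark-gluon condensate. This condensate
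dominates the sum rule for $\chi_3$ \cite{NLN3}, and its
order-$\alpha_s$ coefficient is known to matter in the sum rules for the
quark-gluon parameters $\lambda_{E,H}$ of the $B$ meson \cite{NT}.

Here we address both points. Working in position space, we derive the
terms with the highest power of $\beta_0=11-\frac23n_f$ at every order
in $\alpha_s$ for the quark loop and the quark condensate. We then
calculate the contributions of the mixed and four-quark condensates. Our
main results are (\ref{B0}), (\ref{B3}), and the sum rule (\ref{final}).

\section{Derivation of the Sum Rule}

Let $h$ and $h'$ be effective heavy quark fields with velocities $v$ and
$v'$, and let ${\cal O}$ be the product of $\bar h'\Gamma h$ with
$i\int\dd^4z\,\frac{g_s}{2}\bar h\sigma_{\alpha\beta}G^{\alpha\beta}h$,
ordered in time. The form factors are defined by \cite{Luke,NLN}
\begin{align}
   \langle M'|{\cal O}|M\rangle &= -\bar\Lambda\,{\rm tr}\big\{
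    \chi^{\alpha\beta}\,\overline{\cal M}'\,\Gamma P_+
    i\sigma_{\alpha\beta}{\cal M}\big\} , \nonumber\\
   \chi^{\alpha\beta} &= V^{\alpha\beta}\chi_2(y)
    +2\gamma^{\alpha\beta}\chi_3(y) .
\end{align}
Here ${\cal M}$ is the meson spin wave function,
$P_\pm=\frac12(1\pm\sla v)$,
$\gamma_{\alpha\beta}=\frac12[\gamma_\alpha,\gamma_\beta]$, and
$V_{\alpha\beta}=v'_{[\alpha}\gamma_{\beta]}\equiv
v'_\alpha\gamma_\beta-v'_\beta\gamma_\alpha$. As in Ref.~\cite{NLN}, we
study the correlator of ${\cal O}$ with two heavy-light currents, and
call $\widehat\Xi_2$ and $\widehat\Xi_3$ the double Borel transforms of
the coefficients of these two structures. Both Borel parameters are set
to $2T$, and the light quark is massless. The ground state contributes
$\chi_2F^2\bar\Lambda\,e^{-2\bar\Lambda/T}$ to $\widehat\Xi_2$, with $F$
the static decay constant.

The Borel transformation turns the heavy quark propagators into straight
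Wilson lines of Euclidean length $1/T$. We therefore use a Euclidean
metric, take $0<y\le1$, and continue to $y>1$ at the end. In
intermediate steps we set $T=1$. The weak current sits at the origin,
the interpolating currents at $x_i=-v$ and $x_f=v'$, and the
chromo-magnetic operator at $z=-sv$. With $\sigma=1-s$, the squared
distances are
\begin{align}
   X&=(x_f-x_i)^2=2(y+1) ,\qquad Y=(z-x_i)^2=\sigma^2 , \nonumber\\
   Z&=(x_f-z)^2=1+2ys+s^2=\sigma^2+X(1-\sigma) .
\end{align}
In terms of $\cF_{\alpha\beta}=[D_\alpha,D_\beta]=-ig_sG_{\alpha\beta}$,
the insertion is $\gamma_{\alpha\beta}\cF_{\alpha\beta}/4m_Q$ per unit
length. Denoting Wilson lines by $[x,x']$, one thus has
\begin{align}\label{master}
   V_{\alpha\beta}\,\widehat\Xi_2+2\gamma_{\alpha\beta}\,\widehat\Xi_3
   &=-2\int_0^1\!\dd s\,M_{\alpha\beta} , \nonumber\\
   M_{\alpha\beta}&=\big\langle{\rm tr}_{\rm color}\,[x_f,0][0,z]\,
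   \cF_{\alpha\beta}(z)\,[z,x_i]\,q(x_i)\,\bar q(x_f)\big\rangle .
\end{align}
The first equation holds between the projectors $P_-$ and
$P_-'=\frac12(1-\sla v')$, with $\alpha$ and $\beta$ transverse to $v$.
Then $V$ anticommutes with $\sla v$ and $\sla v'$, while
$[\sla v,\gamma_{\alpha\beta}]=0$ and
$[\sla v',\gamma_{\alpha\beta}]=2V$. Using an arrow for the coefficient
of $V$, we obtain the rules
\begin{align}\label{rules}
   &\sla vV,\ V\sla v'\to-1 ,\qquad V\sla v,\ \sla v'V\to1 ,\qquad
    \sla v'V\sla v\to-(2y+1) , \nonumber\\
   &\sla v'\gamma_{\alpha\beta}\to2 ,\qquad
    \gamma_{\alpha\beta},\ \gamma_{\alpha\beta}\sla v,\
    \gamma_{\alpha\beta}\sla v',\ \gamma_{\alpha\beta}\sla v\sla v'\to0 .
\end{align}

We begin with the radiative corrections. The terms with the highest
power of $n_f$ come from quark bubbles in the gluon line, and we express
them through $n_f\to-\frac32\beta_0$ \cite{BLM,BG}. They are generated
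by the propagator $\hat\mu^{2u}/(k^2)^{1+u}$, where
$\hat\mu^2=e^{5/3}\mu^2$ in the $\overline{\rm MS}$ scheme \cite{BB}.
Its Fourier transform is
\begin{equation}\label{Du}
   {\cal D}_u(x)={\Gamma(1-u)\over\Gamma(1+u)}\,
   {(\hat\mu^2x^2/4)^u\over4\pi^2x^2} .
\end{equation}
If the resulting function $B(u)$ is regular at $u=0$, the series is
$\sum_na^nB^{(n)}(0)$ with $a=\beta_0\alpha_s(\mu)/4\pi$.

A gluon that runs from the chromo-magnetic operator to a Wilson line
gives a tensor proportional to $v_{[\alpha}v'_{\beta]}$, which drops
out. For the quark loop this leaves
\begin{equation}
   M_{\alpha\beta}=g_s^2C_FN_c\int\!\dd^4w\,S(x_i-w)\,
   \gamma_{[\beta}\partial_{\alpha]}{\cal D}_u(z-w)\,S(w-x_f) ,
\end{equation}
where $S(x)=\sla x/2\pi^2x^4$. We assign Feynman parameters
$t_1,t_2,t_3$ to the points $x_i,x_f,z$ and shift
$w=l+t_1x_i+t_2x_f+t_3z$. The denominator becomes a power of
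$l^2+\Delta$, with $\Delta=t_1t_2X+t_1t_3Y+t_2t_3Z$. After averaging
over the direction of $l$, (\ref{rules}) reduces the numerator to
\begin{equation}
   (\sla x_i-\sla w)\,\gamma_{[\beta}(z-w)_{\alpha]}\,(\sla w-\sla x_f)
   \to-t_2\big(t_3Y-\Delta+\tfrac32\,l^2\big) .
\end{equation}
Integration over $l$ gives
\begin{align}\label{B0int}
   B_0(u)&=-{4\alpha_sT^4\over\pi^3}\Big({\hat\mu^2\over4T^2}\Big)^u
    {1\over\Gamma(1+u)}\int_0^1\!\dd s\,I , \nonumber\\
   I&=\int[\dd t]\,t_1t_2^2t_3^{1-u}\Big\{\Gamma(4-u)\,t_3Y\Delta^{u-4}
    +u\,\Gamma(3-u)\,\Delta^{u-3}\Big\} \nonumber\\
   &=\Gamma(1-u)\,\partial_X\partial_Z\big[(1-u)YJ_{u-1}+uJ_u\big] .
\end{align}
The subscript of $B$ is the dimension of the operator. The derivatives
treat $X,Y,Z$ as independent, and
\begin{equation}\label{Jdef}
   J_u=\int[\dd t]\,t_3^{-u}\Delta^{u-1}={1\over\pi^2}\int
   {\dd^4w\over(w-x_i)^2\,(w-x_f)^2\,[(w-z)^2]^{1-u}} .
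\end{equation}
We evaluate this integral by expanding the first two propagators about
$z$ in Gegenbauer polynomials \cite{CKT}. For $|u|<1$, and with
$2\sqrt{YZ}\cos\vartheta=Y+Z-X$, the angular and radial integrations
yield
\begin{align}\label{Jrep}
   uJ_u&={1\over Z}\sum_{n=0}^\infty C_n^1(\cos\vartheta)
    \Big({Y\over Z}\Big)^{n/2}
    \bigg[{Z^u\over n+1-u}-{Y^u\over n+1+u}\bigg] \nonumber\\
   &=\bigg(\int_Z^\infty-\int_0^Y\bigg){\dd\tau\,\tau^u\over R} ,
    \qquad R=(\tau-Y)(\tau-Z)+X\tau .
\end{align}
For $0<u<1$, the square bracket in (\ref{B0int}) is thus the same
integral with numerator $\tau^{u-1}(\tau-Y)$. Its $X$-derivative has the
integrand $-\tau^u(\tau-Y)/R^2$, and therefore equals
$-u\,\partial_ZJ_u-Z^{u-1}/X$. The last term compensates the derivative
of the limit of integration. We arrive at
\begin{align}\label{B0}
   B_0(u)&=-{4\alpha_sT^4\over\pi^3}\Big({\hat\mu^2\over4T^2}\Big)^u
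    {\Gamma(1-u)\over\Gamma(1+u)}\,m(u) , \nonumber\\
   m(u)&=\int_0^1\!\dd s\,\bigg[(1-u)\,{Z^{u-2}\over X}
    -u\,\partial_Z^2J_u\bigg] .
\end{align}

For the quark condensate, one light propagator is replaced by
$-\qq/4N_c$. The other appears in the convolution
\begin{equation}\label{conv}
   \int\!\dd^4w\,S(x-w)\,{\cal D}_u(w)={\sla x\,{\cal D}_u(x)\over2(1+u)} .
\end{equation}
No term in $V$ arises for $x=x_i-z$, which is parallel to $v$. For
$x=z-x_f$ one has $\gamma_{[\beta}\partial_{\alpha]}\,\sla x\,(x^2)^{u-1}
\to2(1-u)\,\sigma Z^{u-2}$. Hence
\begin{equation}\label{B3}
   B_3(u)={2\alpha_s\qq\,T\over3\pi}\Big({\hat\mu^2\over4T^2}\Big)^u
   {\Gamma(2-u)\over\Gamma(2+u)}\,n(u) ,\qquad
   n(u)=\int_0^1\!\dd s\,\sigma Z^{u-2} .
\end{equation}

These expressions can be tested at two values of $u$. We define
\begin{equation}
   r(y)=2\int_0^1{\dd s\over Z}={\ln(y+\sqrt{y^2-1})\over\sqrt{y^2-1}} ,
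   \qquad \bar r(y)={1-r(y)\over y-1} .
\end{equation}
At $u=0$ we find $m(0)=(\bar r+2)/2X^2$ and
$n(0)=\frac14[\bar r+1/(y+1)]$, in agreement with Ref.~\cite{NLN}. Next,
(\ref{Jdef}) shows that
$\partial_Z^2J_u=(1-u)(2-u)\int[\dd t]\,t_2^2t_3^{2-u}\Delta^{u-3}$.
There is thus no singularity at $u=1$, and the first infrared renormalon
is
\begin{equation}\label{ren}
   B_0(u)\simeq-{\alpha_s\hat\mu^4\over8\pi^3X\,(2-u)}
   =-{1\over96\pi}\Big({2\over y+1}\Big)\times
   {3\alpha_s\hat\mu^4\over\pi^2(2-u)} .
\end{equation}
The last factor is the infrared pole of $\langle\alpha_sGG\rangle=
48\alpha_s\int\dd^4k\,(2\pi)^{-4}(\hat\mu^2/k^2)^u$. Its coefficient is,
for all $y$, that of the gluon condensate in Ref.~\cite{NLN}, as the
operator product expansion requires.

To expand $m(u)=m_0+m_1u+m_2u^2+\ldots$, we substitute $\tau=Z/\lambda$
and $\tau=\lambda Y$ in the two parts of (\ref{Jrep}). This shows that
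$(YZ)^{-u/2}J_u$ is even in $u$. At $u=0$ one recovers the familiar
triangle function \cite{UD}, which is symmetric in its arguments and can
be written as
\begin{equation}
   J_0=\int_0^1\!\dd\lambda\,
   {\ln(X/\lambda^2Y)\over\lambda Z+(1-\lambda)X-\lambda(1-\lambda)Y} .
\end{equation}
In our geometry the denominator is $Z$ evaluated at
$\sigma'=\lambda\sigma$, so that
\begin{equation}
   \partial_Z^nJ_0={(-1)^nn!\over\sigma^{n+1}}\int_0^\sigma\!\dd\sigma'\,
   {\sigma'^n\ln(X/\sigma'^2)\over Z(\sigma')^{n+1}} .
\end{equation}
After interchanging the integrations in $m_1$, we obtain
\begin{align}\label{m12}
   m_1&=\int_0^1\!\dd\sigma\,\bigg[{\ln Z-1\over XZ^2}
    -{1-\sigma^2\over Z^3}\,\ln{X\over\sigma^2}\bigg] , \nonumber\\
   m_2&={1\over2}\int_0^1\!\dd\sigma\,\bigg[{\ln^2Z-2\ln Z\over XZ^2}
    -\partial_Z^2\big(J_0\ln YZ\big)\bigg] .
\end{align}

We now turn to the mixed condensate. With
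$k=\langle\bar qg_s\sigma Gq\rangle/48$, the equation of motion fixes
the color-traced averages
\begin{equation}\label{cond5}
   \langle\cF_{\mu\nu}q\,\bar q\rangle=k\,\gamma_{\mu\nu} ,\qquad
   \langle D_\mu D_\nu q\,\bar q\rangle
   =\tfrac12k\,(3\delta_{\mu\nu}+\gamma_{\mu\nu}) .
\end{equation}
At tree level this gives $\widehat\Xi_3=-k/T$, as in Ref.~\cite{NLN3},
and nothing for $\widehat\Xi_2$. At order $\alpha_s$ we use the
background Feynman gauge for the quantum gluon \cite{Abbo}, and the
Fock-Schwinger gauge centered at $z$ for the background field
\cite{NSVZ}.

Suppose first that the chromo-magnetic operator emits the quantum gluon.
To first order in $\cF$, the curl of the propagator
$(-D^2\delta_{\beta\mu}-2\cF_{\beta\mu})^{-1}$ from $z$ to $z+x$ is
\begin{equation}\label{E}
   E_{\alpha\beta,\mu}(x)={\delta_{\beta\mu}x_\alpha\over2\pi^2x^4}
   +{2x_\alpha\cF_{\beta\mu}-\delta_{\beta\mu}x_\rho\cF_{\rho\alpha}
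   \over8\pi^2x^2}-(\alpha\leftrightarrow\beta) ,
\end{equation}
with $\cF$ in the adjoint representation. If the light quark absorbs
this gluon, the product $\cF_{\alpha\beta}(z)\,q(z+x)$ is replaced by
$g_s^2t^c\psi^c(x)$, where
\begin{equation}\label{Dirac}
   \sla D\,\psi^c(x)=E^{cd}_{\alpha\beta,\mu}(x)\,\gamma_\mu t^d\,q(z+x) .
\end{equation}
We solve this equation order by order in the dimension of the background
operators. Let $\Sigma=x_{[\alpha}\gamma_{\beta]}$ and
$\Theta=\frac12\{\sla x,\gamma_{\alpha\beta}\}$, so that
$\Theta\sla x=x^2\gamma_{\alpha\beta}+\Sigma\sla x$. Using $\sla Dq=0$,
one verifies by differentiation that the first two orders are
\begin{align}\label{psi01}
   \psi_0^c&=-{\Theta\sla x\over4\pi^2x^4}\,t^cq , \nonumber\\
   \psi_1^c&=-{t^c\over8\pi^2x^2}\bigg[{\Theta\sla x\over x^2}\,x\cdot D
    +x_{[\alpha}D_{\beta]}+\tfrac12\,\sla x\,\gamma_{[\alpha}D_{\beta]}
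    \bigg]q .
\end{align}
At the next order only the vacuum average is needed. With
$C_-=C_F-\frac12C_A$, (\ref{cond5}) and (\ref{Dirac}) give
\begin{equation}
   \sla\partial\,\langle t^c\psi_2^c\,\bar q\rangle={k\over8\pi^2x^2}
   \Big[3C_F\Sigma+C_-\Theta-\tfrac12C_A(5\Sigma+2\Theta)\Big] .
\end{equation}
The three terms come from the expansion of $q(z+x)$, the background
field in $\sla D\psi_0$, and the field in (\ref{E}). The equation is
integrated by means of
$\sla\partial(\gamma_{\alpha\beta}\ln x^2)=2(\Theta+\Sigma)/x^2$ and
$\sla\partial(\Sigma\sla x/x^2)=2(\Theta-\Sigma)/x^2$. We then expand
the antiquark field at $z+\bar x$ and collect all terms of dimension
five. In units of $\alpha_sk/2\pi$, their sum is
\begin{align}\label{N}
   N(x,\bar x)&=C_F\bigg[\Big(2x\cdot\bar x-\tfrac32\bar x^2\Big)
    {\Theta\sla x\over x^4}
    +{2x_{[\alpha}\bar x_{\beta]}-\sla x\,\bar\Theta\over x^2}\bigg]
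    -{C_-\over2}\,{\Sigma\sla x\over x^2} \nonumber\\
   &\quad+\big[(C_F-C_A)\ln x^2\mu^2+{\rm const.}\big]\,
    \gamma_{\alpha\beta} ,
\end{align}
where $\bar\Theta$ is built from $\bar x$. The infrared logarithm and
the scheme-dependent constant do not affect $\widehat\Xi_2$.

The logarithm does provide a check. Relative to the tree term, and in
units of $(\alpha_s/4\pi)\ln\mu^2$, the two quark legs give
$4(C_F-C_A)$. The quark self-energies add $C_F$, and the contraction of
the two quantum gluons within $\cF_{\alpha\beta}$ adds $2C_A$. The total
$5C_F-2C_A=\frac23$ compensates the known running
$\langle\bar qg_s\sigma Gq\rangle\propto\alpha_s^{2/(3\beta_0)}$
\cite{Moro}. As a further check, the abelian part of $N(x,x)$ is
$C_F(\gamma_{\alpha\beta}\ln x^2-\Sigma\sla x/x^2)$ up to a constant.
Its curl vanishes, as the Bianchi identity demands.

Four diagrams contain the structure $V$. In diagram (a) the gluon from
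the chromo-magnetic operator is absorbed by $q(x_i)$. It is given by
(\ref{N}) with $x=-\sigma v$ and $\bar x=sv+v'$, and only the term
$\sla x\bar\Theta$ contributes.

In diagram (b) the gluon is absorbed by $\bar q(x_f)$. By charge
conjugation, one interchanges the values of $x$ and $\bar x$, reverses
the order of the Dirac matrices, and changes the sign. One must also
keep the flux through the triangle $(z,0,x_f)$, since in our gauge
$[x_f,0]=1-\frac s2v_\mu v'_\nu\cF_{\mu\nu}$. This adds
$C_-s\,(\sla v\sla v'-y)\,\Theta\sla x/Z^2$. The corresponding term in
(a) drops out by (\ref{rules}).

In diagram (c) the gluon ends on the final heavy quark at $s'v'$, so
that $x=sv+s'v'$ in (\ref{E}). This gives
$-\frac12C_A(\sla xV+2s'V\sla v')/x^2$. The attachment to the initial
heavy quark vanishes by transversality.

In diagram (d) the chromo-magnetic operator supplies the background
field, and a quantum gluon joins $q(x_i)$ to the final heavy quark. From
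(\ref{conv}) its integrand is
$C_-(\sla v+s'\sla v')\sla v'\gamma_{\alpha\beta}/(1+2ys'+s'^2)$. All
other corrections to the tree diagram produce only the structures that
(\ref{rules}) sends to zero.

In the units of (\ref{N}), the coefficients of $V$ in $M_{\alpha\beta}$
are therefore
\begin{align}\label{abcd}
   ({\rm a})&=-{C_F\over\sigma} , \nonumber\\
   ({\rm b})&=C_F\,{\sigma^2(X-\sigma/2)\over Z^2}
    +C_-\bigg[{\sigma-4s\over2Z}+{(y+1)\,s(1+s)\over Z^2}\bigg] ,
    \nonumber\\
   ({\rm c})&={C_A\over2}\int_0^1\!\dd s'\,{s+s'\over s^2+2yss'+s'^2} ,
    \qquad ({\rm d})=-C_-\,r(y) .
\end{align}

The integral of (a) diverges logarithmically as the chromo-magnetic
operator approaches the interpolating current. A contact divergence is
known to occur in $\widehat\Xi_3$ \cite{NLN3}, and we see that
$\widehat\Xi_2$ has one too. According to (\ref{psi01}), the counterterm
is a local heavy-light current containing $\gamma_{[\alpha}D_{\beta]}q$.
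Its coupling to the initial ground-state meson cannot depend on $v'$ and
is proportional to $\gamma_{\alpha\beta}$. The counterterm thus leaves
the residue $\chi_2$ untouched, and affects $\widehat\Xi_2$ only through
excited states. Its contraction with a free propagator contains $V$ only
in the combination $V(\sla v+\sla v')\to0$, and its contraction with
$\qq$ vanishes. This explains why (\ref{B0}) and (\ref{B3}) are finite
for equal Borel parameters.

We exclude distances below $1/\nu$, drop powers of $T/\nu$, and regard
$\nu$ as a subtraction scale. The integral of (\ref{abcd}) over $s$ is
then $c(y)-C_F\ln(\nu/T)$, where
\begin{align}\label{cy}
   c(y)&={C_F\over4}\big[1+(y+1)(3\bar r-r)+\ln X\big]
    +{C_-\over4}\big[(5y-2)\,r-5\ln X\big] \nonumber\\
   &\quad+{C_A\over2}\big[\ln X-(y-1)\,r\big] \nonumber\\
   &={1\over3}+(y+1)\,\bar r+{5\over4}\,r
    +{49\over24}\big[\ln(2y+2)-y\,r\big] .
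\end{align}

The four-quark contribution comes from the part of the tree-level
average that is linear in $x=x_i-z$ and $\bar x=x_f-z$. The Dirac
equations at the two ends, together with charge conjugation, restrict it
to $M_{\alpha\beta}=A\,(\sla{\bar x}\gamma_{\alpha\beta}
-\gamma_{\alpha\beta}\sla x)\to2A$. Differentiating with respect to
$z_\alpha$ and taking the trace with $\gamma_\beta$, we find
\begin{equation}
   96A=\langle\bar q\gamma_\beta(D_\alpha\cF_{\alpha\beta})\,q\rangle
   =-g_s^2\Big\langle\bar q\gamma_\beta t^aq\sum_f
   \bar q_f\gamma_\beta t^aq_f\Big\rangle={4\over9}\,g_s^2\qq^2 .
\end{equation}
The last step assumes vacuum saturation \cite{SVZ}. The contribution to
$\widehat\Xi_2$ is $-4A/T^2$.

It remains to subtract the continuum. Following Refs.~\cite{NLN,Blok},
we write each term as a Laplace integral over the mean off-shell energy
$\omega$ and cut it off at $\omega_0$. A power $T^{p}$ corresponds to
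the density $\omega^{p-1}/\Gamma(p)$, and $T^{-1}\ln(\nu/T)$ to
$1/\omega^2$. Our final sum rule reads
\begin{align}\label{final}
   \chi_2(y)\,F^2\bar\Lambda\,e^{-2\bar\Lambda/T}
   &=-{\alpha_s\over48\pi^3}\Big({2\over y+1}\Big)^2\big[\bar r(y)+2\big]
    \int_0^{\omega_0}\!\dd\omega\,\omega^3e^{-\omega/T}K_0(\omega,y)
    \nonumber\\
   &\quad+{\alpha_s\qq\over6\pi}\Big[\bar r(y)+{1\over y+1}\Big]
    \int_0^{\omega_0}\!\dd\omega\,e^{-\omega/T}K_3(\omega,y) \nonumber\\
   &\quad-{\langle\alpha_sGG\rangle\over96\pi}\Big({2\over y+1}\Big)
    -{2\pi\alpha_s\qq^2\over27\,T^2} \nonumber\\
   &\quad-{\alpha_s\langle\bar qg_s\sigma Gq\rangle\over48\pi T}
    \bigg\{c(y)-{4\over3}\Big[\ln{\nu\over T}
    -\Gamma\Big(\!-1,{\omega_0\over T}\Big)\Big]\bigg\} ,
\end{align}
where $\Gamma(-1,x)=\int_x^\infty\dd t\,e^{-t}/t^2$, and
$K_i=\sum_na^n\kappa_i^{(n)}(0)$ is generated by
\begin{align}
   \kappa_0(u)&=\Big({\hat\mu^2\over4\omega^2}\Big)^u
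    {6\,\Gamma(1-u)\over\Gamma(1+u)\,\Gamma(4-2u)}\,{m(u)\over m(0)} ,
    \nonumber\\
   \kappa_3(u)&=\Big({\hat\mu^2\over4\omega^2}\Big)^u
    {\Gamma(2-u)\over\Gamma(2+u)\,\Gamma(1-2u)}\,{n(u)\over n(0)} .
\end{align}
The sum rule of Ref.~\cite{NLN} consists of the first three terms, with
$K_i=1$. Through second order,
\begin{align}\label{Kexp}
   K_i&=1+aL_i+a^2(L_i^2+d_i)+\ldots ,\qquad
    L_i=\ln{\mu^2\over\omega^2}+b_i(y) , \nonumber\\
   b_0&={16\over3}-2\ln2+{m_1\over m_0} ,\qquad
    d_0={2m_2\over m_0}-{m_1^2\over m_0^2}-{2\pi^2\over3}+{49\over9} ,
    \nonumber\\
   b_3&=-{1\over3}-2\ln2+(\ln n)'(0) ,\qquad
    d_3=(\ln n)''(0)-{2\pi^2\over3} .
\end{align}
The functions $b_i(y)$ give the exact $n_f\alpha_s^2$ terms of the two
coefficient functions. For the quark loop this is a three-loop result.

\section{Evaluation of the Sum Rule}

Fits to semileptonic data use the value and the slope of $\chi_2$ at
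zero recoil. There $Z=(2-\sigma)^2$, and the integrals can be done
explicitly. We find $m_0=\frac7{96}$ and
\begin{equation}
   m_1=-{37\ln2\over240}-{283\over2880} ,\qquad
   m_2={\pi^2\over240}-{\ln^22\over48}+{757\ln2\over1440}
   +{113\over17280} .
\end{equation}
Together with (\ref{B3}), this gives $d_0(1)=1.98$ and $d_3(1)=-6.50$.
To first order in $y-1$,
\begin{align}
   b_0&={279\over70}-{144\ln2\over35}+{152\ln2-139\over1225}\,(y-1)
    \simeq1.134-0.027\,(y-1) , \nonumber\\
   b_3&=-{4\over15}-{8\ln2\over5}
    +\Big({11\over50}-{12\ln2\over125}\Big)(y-1)
    \simeq-1.376+0.153\,(y-1) , \nonumber\\
   c&={5\over24}+{49\ln2\over12}-{497\over720}\,(y-1)
    \simeq3.039-0.690\,(y-1) .
\end{align}

To isolate the effect of the new terms, we keep the condensates of
Ref.~\cite{NLN},
\begin{align}
   \qq&=-(0.23\,{\rm GeV})^3 ,\qquad
    \langle\alpha_sGG\rangle=0.038\,{\rm GeV}^4 , \nonumber\\
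   \langle\bar qg_s\sigma Gq\rangle&=0.8\,{\rm GeV}^2\,\qq ,
\end{align}
as well as the ranges $\omega_0=2.0\pm0.3$ GeV and $T=0.8\pm0.2$ GeV. We
also follow that paper in dividing by the two-point sum rule \cite{SR2}
\begin{equation}\label{Fsum}
   F^2\bar\Lambda\,e^{-2\bar\Lambda/T}={3\over16\pi^2}
   \int_0^{\omega_0}\!\dd\omega\,\omega^3e^{-\omega/T}
   -{\langle\bar qg_s\sigma Gq\rangle\over4T} .
\end{equation}
Radiative corrections to (\ref{Fsum}) change $\chi_2$ at order
$\beta_0^n\alpha_s^{n+2}$, which is beyond our accuracy. We set
$\beta_0=9$ and $\mu=\nu=1$ GeV. For the coupling we consider both the
value $\alpha_s/\pi=0.10$ of Ref.~\cite{NLN} and $\alpha_s/\pi=0.15$,
which corresponds to the present world average \cite{PDG} evolved to
1 GeV.

For the central parameters, (\ref{Fsum}) equals $0.01436\,{\rm GeV}^4$.
The mean of $\ln(\omega/T)$ in the first and second integral of
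(\ref{final}) is $0.536$ and $-0.738$, and its variance is $0.115$ and
$1.472$. At zero recoil these integrals are therefore multiplied by
\begin{equation}\label{series}
   \langle K_0\rangle=1+0.51\,a+2.70\,a^2+\ldots ,\qquad
   \langle K_3\rangle=1+0.55\,a-0.31\,a^2+\ldots .
\end{equation}
The terms of order $a$ are absorbed by evaluating the coupling at
0.78 GeV and 0.76 GeV, respectively, so that both contributions select
nearly the same scale in the sense of Ref.~\cite{BLM}. They also reduce
the dependence on that scale. If we start from $\alpha_s/\pi=0.15$ and
vary the argument of the one-loop coupling from 0.75 to 1.5 GeV, the sum
of the two contributions to $\chi_2(1)$ moves from $-5.4\%$ to $-3.4\%$
at lowest order. With the order-$a$ terms it moves only from $-5.3\%$ to
$-4.6\%$.

The series is asymptotic. For $\alpha_s/\pi=0.15$, the residue of
(\ref{ren}) in the Borel integral corresponds to a gluon condensate of
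$(12/\pi\beta_0)\,\hat\mu^4e^{-2/a}\simeq0.03\,{\rm GeV}^4$. A resummed
series could thus be used only with a condensate redetermined in the
same prescription. We truncate after the term of order $a$, and take the
next term as an estimate of the error.

\begin{table}
\caption{\label{tab}Contributions to $\chi_2(1)$ and $\chi_2'(1)$ in
percent, for $\omega_0=2$ GeV, $T=0.8$ GeV, and $\mu=\nu=1$ GeV. The
first three rows are the terms of Ref.~\cite{NLN}.}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
 &\multicolumn{2}{c}{$\alpha_s/\pi=0.10$}
 &\multicolumn{2}{c}{$\alpha_s/\pi=0.15$}\\
 &$\chi_2(1)$&$\chi_2'(1)$&$\chi_2(1)$&$\chi_2'(1)$\\ \hline
quark loop, $\alpha_s$&$-2.04$&$2.16$&$-3.07$&$3.24$\\
quark condensate, $\alpha_s$&$-0.86$&$0.40$&$-1.30$&$0.60$\\
gluon condensate&$-0.88$&$0.44$&$-0.88$&$0.44$\\ \hline
quark loop, $\beta_0\alpha_s^2$&$-0.23$&$0.26$&$-0.52$&$0.58$\\
quark condensate, $\beta_0\alpha_s^2$&$-0.11$&$0.02$&$-0.24$&$0.04$\\
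mixed condensate&$0.49$&$-0.12$&$0.73$&$-0.18$\\
four-quark condensate&$-0.12$&$0$&$-0.18$&$0$\\ \hline
total&$-3.76$&$3.15$&$-5.45$&$4.72$\\
$\beta_0^2\alpha_s^3$ (not in total)&$-0.3$&&$-0.9$&
\end{tabular}
\end{ruledtabular}
\end{table}

The individual contributions are listed in Table~\ref{tab}. The mixed
condensate is the largest new term, and by itself exceeds the error in
(\ref{old}). Its sign is opposite to that of the other corrections,
however, and for $\alpha_s/\pi=0.10$ they cancel almost exactly. The
change in our central value is thus due mainly to the larger coupling.

For $\alpha_s/\pi=0.15$, the choices $\omega_0=1.7$ and 2.3 GeV give
$\chi_2(1)=-6.0\%$ and $-5.0\%$, while $T=0.6$ and 1.0 GeV give $-5.2\%$
and $-5.4\%$. Changing $\nu$ by a factor of two shifts the result by
$0.24\%$. Since the exact residue is independent of $\nu$, this shift
probes the contamination by excited states. Adding these variations and
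the $\beta_0^2\alpha_s^3$ term in quadrature, we obtain
\begin{equation}\label{result}
   \chi_2(1)=-(5.5\pm1.1)\% ,\qquad \chi_2'(1)\simeq4.7\%
\end{equation}
at $\mu=1$ GeV. Multiplication by $\alpha_s^{-3/\beta_0}\simeq1.29$
gives the scale-invariant value $\hat\chi_2^{\rm ren}(1)\simeq-0.070$,
which lies inside the range $-0.06\pm0.02$ assumed in Ref.~\cite{BLPR}.

The error in (\ref{result}) does not cover the uncertainties of the
condensates, the three-gluon and higher operators, or the corrections of
order $\alpha_s^2$ without a factor of $\beta_0$, which we have not
calculated. The last of these are the main limitation. The analogous
correction to (\ref{Fsum}) is large, and although such effects mostly
cancel in the ratio that determines $\xi(y)$ \cite{twoloop}, only a full
three-loop calculation can show whether they do so here.

In summary, we have extended the sum rule for $\chi_2(y)$ by the
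large-$\beta_0$ series of its two leading terms and by the mixed and
four-quark condensates, all at arbitrary recoil. The scale of the
coupling is now fixed by a calculation, and the error estimate includes
computed higher-order terms. Each of the corrections we have evaluated
changes $\chi_2(1)$ by less than $0.01$, so that at this level of
accuracy the chromo-magnetic form factor remains small.

\end{document}
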